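# Sorting a stack of burnt or unburnt pancakes with less than 3/2 times the minimal number of flips

Claude

*Autonomous unpublished manuscript*

## I Introduction

A flip turns over the top part of a stack of $N$ pancakes of different sizes. The unburnt problem asks to sort the stack with as few flips as possible. In the burnt problem every pancake must also end burnt side down. Let opt be the minimal number of flips for the given stack.

In 1979, Gates and Papadimitriou [1] bounded opt from below by counting breakpoints, the places where two pancakes touch but should not.

In 1995, Cohen and Blum [2] sorted burnt stacks with two flips per breakpoint, which gives approximation ratio 2. In 2005, Fischer and Ginzinger [3] reached ratio 2 for unburnt stacks.

In 2011, Labarre and Cibulka [4] solved a special class of burnt stacks in polynomial time. Bulteau, Fertin and Rusu [5] proved that the unburnt problem is NP-hard.

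In 2016, Pierre [6], extending work of Heydari and Sudborough [7] and Cibulka [8], proved that the burnt stack $-I_N=[-1\ {-2}\ldots{-N}]$ needs exactly $\lceil 3N/2\rceil+1$ flips when $N\ge23$ (see also [9]). This stack has $N-1$ breakpoints. So counting breakpoints cannot certify a ratio below 3/2.

In 2022, Fertin, Jean and Labarre [10] obtained ratio 3/2 for unsigned prefix double-cut-and-joins, a relaxation in which an operation may detach a ring of pancakes. For flips, to my knowledge, no ratio below 2 was known.

This paper goes below 2, and also below 3/2.

**Theorem.** *For each of the two problems there is a randomized algorithm, with polynomial expected running time, which always returns a sorting sequence and whose expected number of flips is at most* $1.498\cdot\mathrm{opt}$.

Pierre estimates the number of fortuitous sequences by assuming that each wanted flip is possible with probability 1/2. Our main tool justifies this kind of reasoning for any input: we make the stack partly random and keep it exactly so while flipping.

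Section II defines walks, which are stretches of useful flips, and extracts walks from an optimal sequence. Section III performs many walks while keeping the stack random. Section IV turns a plan made of short walks into flips. Section V completes any plan at a cost of 3/2 per remaining breakpoint. Section VI builds two plans, and section VII shows that one of them is short enough. Section VIII is a bibliography.

Walks follow the alternating cycles of the breakpoint graph [11, 4]. Cutting an instance into bounded pieces that are solved exhaustively is a classical device [12]. The proof depends on no result of these papers.

## II Contacts, piles and walks

### IIa Breakpoints: $\mathrm{opt}=n+w$

Every pancake, even an unburnt one, has two faces. A *contact* is a pair of touching faces. Put the spatula in a contact $zx$, with $x$ above it. The flip breaks $zx$, puts the top face on $z$, and brings $x$ to the top.

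A contact of the input is a *breakpoint* if it occurs in no sorted stack. Let $n$ be the number of breakpoints. Each must be broken, so $\mathrm{opt}=n+w$ with $w\ge0$.

The breakpoints divide the input into $n+1$ *units*. Our algorithm never splits a unit, and treats it as one pancake with two faces. We know which face of a unit must end up lower, unless the unit is a single unburnt pancake. A *signing* makes this choice for every such unit. It determines $n$ *target contacts*, between units of consecutive sizes. A stack holding them all is sorted after at most one more flip.

The breakpoints will be called *black contacts*. A black contact is never a target contact.

Let $\Gamma$ be the graph on the units in which two units are neighbours if they touch in the input or have consecutive sizes. Its degrees are at most 4.

We fix a small $\varepsilon>0$. Constants in $O(\cdot)$ are absolute unless indicated. "Bounded" means bounded in terms of $\varepsilon$.

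We may assume that $n$ is larger than any given constant. Indeed $\mathrm{opt}\le3(n+1)$, so for bounded $n$ we can try all short sequences in polynomial time.

### IIb Piles and arrangements

A *state* is a set of contacts between units which uses each face at most once. Unused faces are *free*. The components of a state are paths and cycles. An *arc* joining two contacts is a path lying between them, and its length is its number of contacts.

A state without cycles is a *forest*, and its components are *piles*. An *arrangement* of a forest is a stack obtained by ordering and orienting its piles.

With $p$ piles, any arrangement can be changed into any other in $3p$ flips. Starting with the pile wanted at the bottom, bring each pile to the top, turn it if needed, and flip it down to its place. In particular, moving one pile costs $O(1)$ flips.

Suppose we hold a uniformly random arrangement of a forest. To delete a contact, move one of the two resulting piles to a random place, with a random orientation. To insert a contact between two piles, move one next to the other. Either way we get a uniformly random arrangement of the new forest in $O(1)$ flips. We call this *paying* for the contact.

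### IIc Walks

A *walk* is a list $(z_0x_0,\ldots,z_kx_k)$ of distinct contacts of the state, with $k\ge0$. An arrangement *admits* the walk if we can flip at these contacts in this order, each time with $x_j$ above the spatula.

The walk *deletes* its $k+1$ contacts, *inserts* the $k$ contacts $x_{j-1}z_j$, and frees $z_0$ and $x_k$. The contact made by the first flip is not recorded. The reverse walk $(x_kz_k,\ldots,x_0z_0)$ has the same effect on the state. A walk with one contact is a *cut*.

A walk is *feasible* in a forest if some arrangement admits it. The result is then a forest.

The face $z$ of a contact $zx$ *points towards* another contact of its pile if that contact lies on the side of $x$.

**Lemma 1.**

*(a) Whether a walk is admitted depends only on the order and orientation of its contacts in the stack. A feasible walk stays feasible when other contacts are removed. A concatenation of feasible walks which touch disjoint sets of piles is feasible.*

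*(b) A walk $(z_0x_0,z_1x_1)$ within one pile is feasible if and only if $z_1$ points towards $z_0x_0$.*

*(c) If the middle contact of a three-contact walk lies in a pile holding neither of the others, then the walk or its reverse is feasible.*

*Proof.* (a) The first two claims are immediate. For the third, put suitable arrangements for the successive walks one below the other. No walk disturbs the piles of the later ones.

(b) After the first flip, both parts of the pile have the broken contact at their upper end. So $z_1$ faces up exactly when it points towards that contact.

(c) By (a) we may assume that $z_0x_0$ and $z_2x_2$ share a pile. Suppose that $x_0$ points towards $z_2x_2$. Then the first flip does not move $z_2x_2$. Placing the middle pile at the top or at the bottom of the initial stack decides whether the second flip overturns it. One of the two choices works.

If $z_2$ points towards $z_0x_0$, the same argument applies to the reverse walk. In the remaining case, after the first flip $z_2$ lies in the top pile and faces down. The second flip turns it up. ∎

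### IId An optimal sequence gives at most $6w+1$ walks

A *clearing* is a sequence of walks, each feasible after the preceding ones, which deletes all black contacts and inserts only target contacts of one signing.

We may give up an insertion of a clearing by splitting its walk there. This adds one walk. We may also cut a black contact beforehand, and remove it from its walk together with the adjacent insertions. This adds at most two walks. In both cases the forests only lose contacts, so we still have a clearing.

**Lemma 2.** *For some signing $\sigma$ there is a clearing with at most $6w+1$ walks.*

*Proof.* Take an optimal sequence, and let $\sigma$ be the signing shown by its final stack.

Call a flip *opening* if it breaks a black contact for the first time. Call it *closing* if it is the last flip to create one of the $n$ contacts of the final stack that lie between different units. Exactly $w$ flips are not opening, and exactly $w$ are not closing.

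Group the opening flips into maximal stretches of consecutive flips, all closing except perhaps the first. There are at most $2w+1$ stretches. Each describes a walk on black contacts.

The optimal sequence splits at most $w$ units, since a flip inside a unit is not opening. Cut their at most $2w$ black contacts beforehand, as above. This adds at most $4w$ walks, and the split units are never touched again.

When any remaining walk begins, all contacts of our forest are present in the stack of the optimal sequence. That stack shows that the walk is feasible. ∎

## III Flipping a stack which stays random

A feasible walk is admitted by a constant fraction of the arrangements. So among many walks on disjoint piles, a random arrangement admits many. Choosing one of them biases the arrangement, and we must remove this bias cheaply.

In this section $M$ is a constant, and all procedures run in polynomial expected time.

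### IIIa Removing the bias

Let $A_1,\ldots,A_m$ be nonempty sets of arrangements of a forest. Assume that each $A_i$ is defined by the order and orientation of at most $M$ piles, and that these sets of piles are disjoint. A *marked sample* is a pair $(i,S)$ where $i$ is uniform and, given $i$, $S$ is uniform in $A_i$.

**Lemma 3.** *With $O_M(n^{1/6}m^{-1/2}+n^{-1/6})$ flips on average, we can turn a uniform arrangement into a marked sample. At the same cost we can turn a marked sample into an arrangement which is uniform once $i$ is forgotten.*

*Proof.* Let $q_i$ be the probability of $A_i$. It is at least $q=1/(2^MM!)$.

Put $B=\lceil n^{1/6}\rceil$. Divide the stack into $B$ consecutive, possibly empty, *slices*, whose numbers of piles are drawn from the uniform multinomial law. For a uniform arrangement, this is as if every pile independently drew an orientation and a height in $[0,1]$, the slices being $B$ equal intervals.

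Permuting and overturning the slices is a group action which preserves this law. Each group element costs at most $3B$ flips.

Call $i$ *crowded* if two of its piles share a slice. This event has probability at most $M^2/B$ and is invariant under the group. It depends only on the set of heights of these piles, so it is independent of their order and orientation. Define
$$h_i=\begin{cases}1&\text{if $i$ is crowded,}\\ \mathbf 1_{A_i}/q_i&\text{otherwise,}\end{cases}\qquad h=\frac1m\sum_i h_i .$$

If $i$ is not crowded, a random group element gives its piles a uniform order and orientation. Hence $h_i$, and therefore $h$, has mean 1 on every orbit. The $h_i$ are independent, with variance at most $1/q$. So $\mathbb E|h-1|\le(qm)^{-1/2}$.

Start from a uniform arrangement. Keep it with probability $\min(1,h)$. Otherwise move to a point of its orbit drawn with weight $(h-1)^+$. The sliced arrangement now has density $h$.

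Draw $i$ with probability $h_i/(mh)$. Then $i$ is uniform, and given $i$ the density is $h_i$. If $i$ is crowded, redraw the order and orientation of its piles uniformly among those allowed by $A_i$, keeping the set of places they occupy. This costs $O(M)$ flips, and the density becomes $\mathbf 1_{A_i}/q_i$.

Conversely, slice a marked sample. If $i$ is crowded, redraw the order and orientation of its piles uniformly. Forgetting $i$, the density is $h$. Keep the arrangement with probability $\min(1,1/h)$. Otherwise move to a point of its orbit drawn with weight $(1-h)^+$. The density is now 1.

In both directions the expected number of flips is at most $3B\,\mathbb E|h-1|+O(M^3/B)$.

The weighted points are found by rejection sampling, before any flip is made. On an orbit where a move is needed with probability $\beta$, a trial succeeds with probability at least $q\beta$. So the expected number of trials is at most $1/q$. ∎

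### IIIb Performing many walks

**Lemma 4.** *Let a forest have feasible walks of at most $M$ contacts each, touching pairwise disjoint sets of piles. From a uniform arrangement we can reach a uniform arrangement of the forest obtained by performing all of them. The expected number of flips is at most the total number of their contacts, plus the number of walks, plus $O_M(n^{5/6})$.*

*Proof.* We keep the following invariant. The set $I$ of performed walks is uniform among the sets of its size, and given $I$ the arrangement is uniform.

Apply Lemma 3 to the sets of arrangements admitting the remaining walks. We get a uniform remaining walk $v=(z_0x_0,\ldots,z_kx_k)$ and a uniform arrangement admitting it. Perform its $k+1$ flips. Then flip below a uniformly chosen pile of the new forest.

The outcome determines these $k+2$ flips, since they can be undone one at a time. First flip below $x_k$, which must face down. Then flip above $z_k,\ldots,z_0$, each of which must face up at its turn.

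These conditions define a set $A'_v$ of arrangements. It depends only on the order and orientation of the at most $M+1$ new piles produced by $v$. Every member of $A'_v$ arises in exactly one way, so the outcome is uniform in $A'_v$.

Given $I'=I\cup\{v\}$, the walk $v$ is uniform in $I'$. We therefore hold a marked sample for the sets $A'_u$, $u\in I'$. The second part of Lemma 3 restores the invariant.

The extra cost is $O_M\big(\sum_{m\le n}(n^{1/6}m^{-1/2}+n^{-1/6})\big)=O_M(n^{5/6})$. ∎

## IV Plans

Put $L=\lceil1/\varepsilon\rceil$, $\eta=\varepsilon^5$, $\lambda=2\lceil\varepsilon^{-6}\rceil$ and $\Lambda=10\lambda$.

### IVa Runs, cost and imbalance

A walk is *locally feasible* in a state if its contacts, together with all arcs of length at most $\lambda$ joining two of them, form a forest in which it is feasible. A feasible walk in a forest is locally feasible.

A *run* is one of the following.

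- A locally feasible walk of at most $L$ black contacts. Its start may be *extended* by a free face $x$: it then inserts $xz_0$ instead of freeing $z_0$. Likewise its end may be extended by a free face $z$: it then inserts $x_kz$ instead of freeing $x_k$.
- A *merge*, which inserts a contact between two free faces, one regarded as its start and the other as its end.

The free faces used by a run must lie in different components of the state, and these components must hold no contact of its walk.

A *plan* is a sequence of runs which starts from the state made of the black contacts and inserts only target contacts of one signing. The runs carry nondecreasing *dates*. We require that:

- the number of dates is bounded;
- runs with the same date are at distance more than $\Lambda$ in $\Gamma$;
- no state has a cycle of at most $\lambda$ contacts.

The plan is *complete* if it ends with the $n$ target contacts. Its *cost* is
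$$(\text{number of deleted contacts})+\tfrac12(\text{number of freed faces}).$$

A face freed by a run is a *stub*. It is *born* at the start or at the end of that run. It *dies* at the start or at the end of the run which later uses it. Its *class* is the pair formed by its dates of birth and death. The death date is $\infty$ if it is never used.

The *imbalance* of a plan is the sum over all classes of
$$|\text{births at starts}-\text{births at ends}|+|\text{deaths at starts}-\text{deaths at ends}|.$$

### IVb Turning a plan into flips

**Proposition 5.** *Given a complete plan with imbalance $\delta$, we can sort the stack in polynomial expected time. The expected number of flips is at most the cost of the plan plus $O(\delta+\varepsilon n)$.*

The idea is that one flip can end a run and start another, by putting one stub on another. A later flip separates the two stubs, and again serves two runs.

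*Proof.* **Links.** Label each stub by where it is born and where it dies. In each class with a finite death date, choose uniformly a maximum matching between the labels (start, start) and (end, end). Do the same for (start, end) and (end, start). At most $\delta$ stubs stay unmatched. Drop any matching with fewer than $\sqrt n$ pairs.

A matched pair is a *link*. We regard it as an extra contact, present from the birth of its stubs until their death. Let $\Gamma'$ be the multigraph $\Gamma$ plus the links. Its degrees are at most 6.

Reveal the other links within distance $\Lambda$ of a stub before revealing its own. Only boundedly many stubs are met, and its partner is uniform among about $\sqrt n$ or more. So its link lies on a cycle of $\Gamma'$ of length at most $\Lambda$ with probability $o(1)$. Drop all links on such cycles.

**Chains.** At its birth, and again at its death, a link joins the end of a run to the start of a run of the same date. So the runs of each date form paths and cycles. Every such cycle has more than $L$ runs, since links lie on no short cycle.

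Drop $O(\varepsilon n)$ further links, so that only paths of at most $L$ runs remain. Call them *chains*. Each chain begins at an unlinked face, so there are $O(\delta+\varepsilon n)$ chains on average.

Along a chain, list the contacts deleted by its runs and the links dying between them. This list is the *walk of the chain*, and it has $O(L^2)$ contacts. It inserts the links born in the chain and the target contacts of the chain. The only exceptions are at most two target contacts at unlinked free faces at its extremities. We pay for those. An unlinked merge has an empty walk and is simply paid for.

Colour the chains with boundedly many colours, so that chains within distance $\Lambda$ in $\Gamma'$ get different colours. Treat them in *rounds*, ordered by date and then by colour. Let $H_t$ be the state after round $t$, links included.

No $H_t$ has a cycle of at most $\lambda$ contacts. Such a cycle would hold no link and would meet at most one run of the current date. It would therefore occur in a state of the plan.

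**Random gaps.** Put every black contact, target contact and link in a set $X$ independently with probability $\eta$.

At most $2n$ cycles ever appear in the states $H_t$, since each new cycle holds a newly inserted contact. Each avoids $X$ with probability at most $(1-\eta)^\lambda\le\eta$. Add to $X$ one contact of each cycle which avoids it. Now every $H_t\setminus X$ is a forest.

Call a chain of round $t$ *bad* in either of two cases:

- it deletes or inserts a contact of $X$;
- a contact of its walk lies in a pile of $H_{t-1}\setminus X$ with more than $\lambda$ contacts.

The states $H_t$ do not depend on $X$. So a given contact lies in such a pile with probability at most $2(1-\eta)^{\lambda/2}\le2\eta$. There are thus $O(L^2\eta n)$ bad chains on average. Paying for all their contacts costs $O(L^4\eta n)=O(\varepsilon n)$ flips.

**The walk of a good chain is feasible.** Take two of its contacts in one pile of $H_{t-1}\setminus X$, with no third one between them. The arc joining them has length at most $\lambda$.

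This arc holds no link. Otherwise, together with the contacts deleted and inserted by the chain, it would close a cycle of length at most $\Lambda$ through that link.

So the arc lies in $\Gamma$. Its ends are touched by runs of the current date, hence by one and the same run $\rho$. No other run of this date is near it, so it is an arc of the state of the plan just before $\rho$.

The free faces used by $\rho$ lie in components of their own. Hence neither of the two contacts is a dying link, and both belong to the walk of $\rho$.

It follows that the dying links and the walks of the individual runs occupy disjoint sets of piles. By local feasibility and Lemma 1(a), each of these walks is feasible in $H_{t-1}\setminus X$. So is their concatenation.

**Execution.** The input is a single pile. Overturn it with probability 1/2, and pay for deleting its contacts in $X$. We now keep a uniform arrangement of $H_t\setminus X$.

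In each round, first pay for the deletions of the bad chains. Then apply Lemma 4 to the good chains, whose piles are short and therefore disjoint. Then pay for the remaining insertions outside $X$. At the very end, pay for the target contacts in $X$.

The walks hold only contacts deleted by the plan and links. There is at most one link for two freed faces. So the walks have at most as many contacts as the cost of the plan. The number of rounds is bounded, and all other terms total $O(\delta+\varepsilon n)$. ∎

## V Completing a plan at a cost of 3/2 per black contact

### Va Random dates

Put $K=\lceil\lambda/\varepsilon\rceil$. A *job* is a list of at most $K$ runs, confined to $O(K)$ units known in advance. A *phase* is a family of jobs which may be interleaved in any way. Each unit will be involved in $O(1)$ jobs of a phase.

Give each job an independent uniform offset in $\{1,\ldots,T\}$. Its $i$-th run gets the date "offset $+\,i$", counted from the beginning of the phase.

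A job *clashes* if another job within distance $\Lambda$ has an offset within $K$ of its own. For a large enough bounded $T$, this has probability at most $\varepsilon$. Move the clashing jobs to boundedly many extra dates at the end of the phase, using a colouring. Up to total variation $O(\varepsilon)$, the date of every run is uniform in $\{1,\ldots,T\}$.

We shall bound imbalances as follows. Each difference in the definition is a sum of $O(n)$ bounded terms, each independent of all but boundedly many others. So it deviates from its mean by $o(n)$ on average. There are boundedly many classes, so it suffices to bound the means.

### Vb Two sweeps

**Proposition 6.** *A plan which ends with $b$ black contacts can be completed in polynomial time. This raises its cost by at most $3b/2+O(\varepsilon n)$ and its expected imbalance by $O(\varepsilon n)$.*

*Proof.* Fix a signing compatible with the insertions already made.

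**Short piles.** With $O(\varepsilon n)$ cuts, open all cycles and leave at most $K$ black contacts in each pile.

**Oriented contacts.** Call a missing target contact *oriented* if its faces lie in two black contacts of one pile, and exactly one face points towards the contact of the other.

By Lemma 1(b), a two-contact walk inserts it. This walk splits the pile in two and involves no other pile. Repeat until no oriented contact is left. Each initial pile gives one job.

**Borders.** A *block* is a maximal sequence of units joined by present target contacts. In order of size, the blocks are separated by the missing target contacts.

Declare every $K$-th missing target contact a *border*. Cut the black contacts at the faces of the borders, and at the two faces which belong to no target contact. The borders divide the sequence of blocks into *segments*.

Call a face *old* if it is free at this point. Every walk added so far frees one face at its start and one at its end, on the same date. So the imbalance has not grown.

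**First sweep.** Each segment is a job. It draws a random direction and visits its missing target contacts in that direction. Let $vt$ be the current one, with $v$ on the block behind and $t$ on the block ahead. We keep the invariant that the other end face of the block behind is free.

1. If $v$ and $t$ both lie in black contacts, insert $vt$ by a two-contact walk.
2. If $v$ is free and $t$ is not, insert $vt$ by a one-contact walk extended by $v$.
3. If $t$ is free and $v$ is old, insert $vt$ by a merge. As an exception, skip $vt$ if $t$ is old too and the sweep goes towards smaller sizes.
4. In all other cases $t$ is free. Skip $vt$.

The invariant is preserved. In cases 2 and 3 the block behind is a whole pile, so the run is legitimate in both directions.

The same is true in case 1. This is clear if the two contacts lie in different piles, so suppose they share one. Every run of the sweep deletes contacts and attaches a pile without black contacts to the end of another pile. So the two contacts already shared a pile, in the same relative position, when the sweep began. Hence $vt$ is not oriented.

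The block of $v$ is at an end of the pile, so $v$ points towards the contact of $t$. Therefore $t$ also points towards the contact of $v$. Lemma 1(b) gives both directions.

**Second sweep.** In a new phase, each segment visits its skipped contacts in the opposite direction. Every block has a free face on the side from which the first sweep came. So the current block always has two free end faces and is a whole pile. Each skipped contact is inserted as in case 2 or by a merge, and again both directions are legitimate.

No black contact is now left. Insert the borders by merges.

**Cost.** Apart from $O(\varepsilon n)$ cuts, every added run frees as many faces as it deletes contacts. So each black contact costs 3/2.

**Imbalance.** Choose the direction of every run of the two sweeps by an independent fair coin. This balances, in the mean, all deaths and all births which occur during the sweeps. The borders concern only $O(\varepsilon n)$ stubs. It remains to consider the births of the other old stubs.

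Each of these dies in the first sweep with probability exactly 1/2. If its target partner is not old, this happens exactly when the stub plays the role of $v$. If its partner is old, it happens exactly when the sweep goes towards larger sizes.

So all their death dates have the same law, up to total variation $O(\varepsilon)$. For each birth date, the former difference between starts and ends is thus spread over the death dates according to this law. The total grows by $O(\varepsilon n)$. ∎

Applied to the empty plan, Propositions 5 and 6 already give ratio $3/2+O(\varepsilon)$. To do better we must compare with Lemma 2.

## VI Two plans

The first plan gains wherever two successive target contacts join distant parts of the state. If it gains little, about half of the target contacts are local. The second plan then imitates an optimal sequence by exhaustive search.

### VIa First plan: cost $3n/2-r/2$

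A missing target contact is *long* if its faces lie in black contacts which are joined by no arc of length at most $3\lambda$.

A *move* is a walk of three black contacts whose two insertions are long target contacts, for some signing compatible with the earlier insertions.

Moves keep all cycles longer than $3\lambda$. Indeed a new cycle passes through a face of the middle contact. From there it follows an arc which leads either to one of the other two contacts, or round an old cycle to the other face of the middle contact. In both cases the new cycle is longer than $3\lambda$.

So at most one arc of length at most $\lambda$ joins the two outer contacts of a move, and none reaches the middle one. By Lemma 1(c), every move is locally feasible in some direction. We use that direction.

While at least $\varepsilon n$ moves are available, perform on one new date a maximal set of moves at mutual distance more than $\Lambda$. They do not affect one another. Each date performs at least a fixed fraction of $n$ moves, so the number of dates is bounded.

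Let $r$ be the number of moves performed, and $H$ the final state. Each move costs 4 and deletes three black contacts. The imbalance is zero. Proposition 6 completes the plan, with expected imbalance $O(\varepsilon n)$ and cost at most
$$4r+\tfrac32(n-3r)+O(\varepsilon n)=\tfrac32n-\tfrac12r+O(\varepsilon n).\tag1$$

### VIb Clusters

Remove $O(n/K)$ contacts from $H$, so that every component has at most $K$ units. The sets of units of these components are the *clusters*.

Let $c$ be the number of black contacts of the input which join different clusters. Let $e$ be the number of pairs of units with consecutive sizes which lie in different clusters.

**Lemma 7.** *We have $c\le3r+O(\varepsilon n)$ and $e\le\frac12n+\frac{13}2r+6w+O(\varepsilon n)$.*

*Proof.* The first bound is clear.

Call a unit *touched* if a move deleted one of its contacts. There are at most $6r$ touched units, giving at most $12r$ incidences with pairs. The $2r$ inserted pairs use $4r$ of these incidences, and all but $O(n/K)$ of them lie inside clusters. So at most $8r+O(n/K)$ of the pairs counted by $e$ involve a touched unit.

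For pairs of untouched units, consider the target contacts of the signing $\sigma$ of Lemma 2. With at most two exceptions, both faces of such a contact lie in black contacts of $H$.

If it is not long, its two units are joined in $H$ by a path of length $O(\lambda)$. Each removed contact lies on such paths for only $O(\lambda)$ pairs. So $O(\lambda n/K)=O(\varepsilon n)$ of these pairs are separated.

Let $\ell$ be the number of long target contacts between untouched units. Their $2\ell$ faces lie in the $n-3r$ black contacts of $H$.

Suppose both faces of a black contact are among them. Then either this contact is the middle of an available move, or it belongs to a closed cycle of two black contacts and two target contacts. Fewer than $\varepsilon n$ moves are available. Each closed cycle needs a walk of its own in the clearing of Lemma 2, so there are at most $6w+1$ of them. Hence
$$2\ell\le n-3r+2(6w+1)+\varepsilon n .$$
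Adding the three counts gives the bound on $e$. ∎

### VIc Second plan: cost $23n/16+14r+12w$

This plan starts again from the input. It uses the first plan only through the clusters.

**Exhaustive search.** Cut the $c$ black contacts between clusters. For each cluster, find a signing of its units and a shortest list of feasible walks with these properties:

- each walk has at most $L$ contacts;
- the walks delete all black contacts inside the cluster;
- they insert only target contacts inside the cluster.

Clusters have bounded size, so this takes polynomial time. Let $W$ be the total number of walks, cuts included.

Take the clearing of Lemma 2. Cut the same $c$ contacts beforehand, give up all insertions between clusters, and split the walks to length at most $L$. Each resulting walk stays in one cluster. Therefore
$$W\le6w+2c+e+O(\varepsilon n).\tag2$$

Performing these walks as they are would cost $n+W$. We shall save a fraction of $W$.

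**Eligible contacts.** Each walk inserts one contact fewer than it deletes. So exactly $W$ target contacts would still be missing afterwards.

Call one of them a *candidate* if its two faces are freed by walks found for two different clusters. Let $s$ be the number of candidates. All $e$ target contacts between clusters are candidates, except those with a face freed by the initial cuts or free in the input. So $s\ge e-2c-2$.

Each face freed by a walk of a cluster has a *type*, start or end, and both types are equally frequent. Among the faces of the candidates, the two counts therefore differ by at most $2(W-s)+2$.

Discard at most $W-s+1$ candidates having two faces of the more frequent type, until the counts are equal. The remaining candidates are *eligible*. There are at least $2s-W-1$ of them.

**Sharing.** Declare each cluster *early* or *late* by a fair coin. After the walks of an early cluster, each of its blocks is a whole pile. Each such block *offers* one of its two end faces, chosen by another fair coin.

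An eligible contact is *shared* if one of its faces is offered and the other lies in a late cluster. This has probability 1/4.

The plan has three phases: the cuts, the early clusters, and the late clusters. Each cut and each cluster is one job. For every shared contact, the late walk which would free its late face is extended by the offered face instead.

These runs are legitimate. Each block offers only one face, so it is an isolated pile when it is used. Afterwards it merely hangs at the end of another pile, and does not affect the feasibility of later walks.

Each shared contact saves one freed face. The expected cost is thus at most
$$n+W-\tfrac18(2s-W-1).$$

**Imbalance.** The stubs born at the cuts are balanced on each date, and none dies during these three phases.

Consider a face freed by a walk of a cluster in the original lists. It has one of four fates:

- it is born early and dies in the late phase;
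- it is born early and survives;
- it is born late and survives;
- it is never freed.

The probability of each fate depends only on whether the face belongs to an eligible contact. Given the fate, the dates involved are independent and uniform, up to total variation $O(\varepsilon)$.

Both types are equally frequent among the eligible faces, and also among the others. So the births are balanced in the mean, up to $O(\varepsilon n)$ in total. An offered face dies at a start or at an end according to the type of its partner, which is also an eligible face. So the deaths are balanced in the same way.

No black contact is left. Proposition 6 completes the plan, with expected imbalance $O(\varepsilon n)$. By (2), the bound $s\ge e-2c-2$ and Lemma 7, its expected cost is at most
$$\begin{aligned}
n+\tfrac98W-\tfrac14s+O(\varepsilon n)&\le n+\tfrac{27}4w+\tfrac{11}4c+\tfrac78e+O(\varepsilon n)\\
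&\le\tfrac{23}{16}n+14r+12w+O(\varepsilon n).
\end{aligned}\tag3$$

## VII Results

The algorithm builds both plans, turns each into flips by Proposition 5, and returns the shorter sequence.

The expected length of this sequence is at most any weighted mean of (1) and (3), plus $O(\varepsilon n)$. With weights $28/29$ and $1/29$ the terms in $r$ cancel, and we get
$$\frac{695}{464}\,n+\frac{12}{29}\,w+O(\varepsilon n).$$

Now $695/464=1.49784\ldots$ and $\mathrm{opt}=n+w$. For a small enough fixed $\varepsilon$, the expected length is therefore at most $1.498\cdot\mathrm{opt}$. This proves the Theorem for both problems. ∎

By Markov's inequality, repeating the algorithm and keeping the best sequence gives ratio 1.499 with high probability.

The constant has not been optimized. The running time is polynomial but far from practical, because of the exhaustive searches. I do not know whether the randomness of section III can be removed.
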